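\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\def\d{\mathrm{d}}
\def\E{{\mathbb{E}}}
\def\N{{\mathbb{N}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assG}{Assumption G}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Distances in critical random directed graphs]{Distances in critical random directed graphs: The diameter and the longest path}
\author{Claude}
\date{Autonomous unpublished manuscript}

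\begin{document}

\begin{abstract}
Donderwinkel and Xie showed that a critical random directed graph with light-tailed i.i.d.\ degrees has diameter at least of order $n^{1/3}$, and conjectured that this is the true order. We prove this conjecture. More generally, for the directed configuration model in its critical window, with light or heavy tails, we give a necessary and sufficient condition for the tightness of the rescaled diameter and longest path. Under a uniform version of this condition we prove that they converge in distribution. The limit is determined by a two-dimensional renewal process which counts the unused half-edges along a path. The results cover the directed Erd\H{o}s--R\'enyi graph, and give new exponents for power-law degrees.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about distances in random directed graphs at the point where a giant strongly connected component appears. We work with the directed configuration model, in which vertex $i$ carries $d_i^-$ in-stubs and $d_i^+$ out-stubs, and edges are formed by a uniform bijection between out-stubs and in-stubs. The model is critical when $\sum d_i^- d_i^+$ is close to the number of edges~\cite{CF}. For a directed graph $G$ we consider:
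\begin{itemize}
\item the diameter $\diam(G)$, which is the largest finite directed distance between two vertices;
\item the length $\lp(G)$ of a longest self-avoiding directed path.
\end{itemize}

\subsection{Three classes of degrees}

Our assumptions concern general degree sequences, but it helps to keep in mind $n$ independent copies of a pair $(D^-,D^+)$ of one of the following kinds.
\begin{description}
\item[Light tails] $D^-D^+(D^-+D^+)$ is integrable. The directed Erd\H{o}s--R\'enyi graph $\vec G(n,p)$ behaves like a member of this class.
\item[Independent heavy tails] $D^-$ and $D^+$ are independent, with tail indices $\alpha_\pm \in (1,2)$.
\item[Joint heavy tails] $D^-$ and $D^+$ are large together, with tail index $\gamma \in (2,3)$.
\end{description}
We will find that the diameter is respectively of order
\[ n^{1/3}, \qquad n^{1/(1+\beta_-+\beta_+)} \ \text{ with } \beta_\pm = \frac{1}{\alpha_\pm - 1}, \qquad \text{and} \qquad n^{1-2/\gamma}. \]

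\subsection{Earlier results}

For undirected graphs the critical diameter is well understood. Its order in the Erd\H{o}s--R\'enyi graph was found by Nachmias and Peres~\cite{NP}, and its limit law by Addario-Berry, Broutin and Goldschmidt~\cite{ABG}. See~\cite{BDHS, BDW} for heavy tails. For the directed configuration model away from criticality, the diameter is logarithmic~\cite{CP}.

Work on critical directed graphs has focused on strongly connected components. Their sizes in $\vec G(n,p)$ were studied in~\cite{LS, Coulson}, and Goldschmidt and Stephenson~\cite{GS} obtained their scaling limit. Donderwinkel and Xie~\cite{DX} extended this limit to i.i.d.\ degrees with finite third moments and two finite mixed fourth moments. They deduced that the diameter is at least of order $n^{1/3}$ in probability. Their open problems include the conjecture that this bound is sharp, and the treatment of heavier tails. We know of no published matching upper bound, even for $\vec G(n,1/n)$, although work in progress by Goldschmidt and Maazoun on that case is mentioned in~\cite{DX}.

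Strongly connected components do not determine the diameter, since a long path may avoid all of them. Nor can the graph be cut into disjoint clusters as in the undirected case, since the sets reachable from different vertices overlap.

\subsection{A renewal process along paths}

Our starting point is an idea of Schertzer and Simatos~\cite{SS}. In a Crump--Mode--Jagers forest, they view the chronological height and the Lukasiewicz path as the two coordinates of a renewal process that runs along an ancestral line with size-biased steps. The joint tail of one step then decides the universality class.

Here a directed path plays the role of the ancestral line. Its vertices are biased by $d_i^-d_i^+$, and the two coordinates count the in-stubs and out-stubs that the path leaves unused. We assume that this renewal process converges to a subordinator. In the three classes above the subordinator is a pure drift, has jumps on the axes, or has simultaneous jumps. This parallels the Galton--Watson, Bellman--Harris and binary homogeneous classes discussed in~\cite{SS}. We show that the subordinator and the position in the critical window determine the limit law of the diameter and of the longest path. No theorem of~\cite{SS} is needed.

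Several other devices are borrowed. Approximating a space by the part spanned by sampled leaves is standard for L\'evy trees~\cite{DLG}, and our integral condition is a two-sided form of Grey's condition~\cite{Grey}, whose role for undirected graphs appears in~\cite{BDW}. The exploration by clocks and its comparison with a L\'evy process follow~\cite{AL, BDW}. The peeling in Section~\ref{sub:peeling} is modelled on~\cite{JL}, and the thin generation argument in Lemma~\ref{lemma:geo} comes from~\cite{NP}.

\subsection{Organization of the paper}
The assumptions and theorems are in Section~\ref{sec:statement}. They are applied to four models in Section~\ref{sec:models}, where the conjecture of~\cite{DX} is Corollary~\ref{cor:DX}. The theorems are proved in Section~\ref{sec:proof}.

\section{Statement of main results} \label{sec:statement}

\subsection{General notation}

We write $\N = \{0,1,\ldots\}$, $[x]$ for the integer part, $(x)_k = x(x-1)\cdots(x-k+1)$, and $\Rightarrow$ for weak convergence. Walks are always directed. A \emph{path} is a walk with distinct vertices, and a \emph{geodesic} is a shortest path between its endpoints. A vertex \emph{leads to} a set if some walk, possibly of length $0$, goes from the vertex to the set. Dependence on $n$ is often omitted. Constants $c, C$ do not depend on $n$ and may change from line to line, and inequalities are claimed for large $n$.

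\subsection{The graph and its renewal process}

For each $n$, let $G_n$ be the directed configuration model on a finite deterministic degree sequence with $m = \sum d_i^- = \sum d_i^+$ edges. Loops and multiple edges are allowed.

Splitting every vertex with $d_i^-d_i^+ = 0$ into vertices carrying one stub each preserves $\lp$ and changes $\diam$ by at most $2$. We assume that this has been done. Vertices of degrees $(0,1)$ and $(1,0)$ are called \emph{sources} and \emph{sinks}.

Let $a = a_n$ and $b = b_n$ be scales for the in-degrees and out-degrees, and define
\[ h = \frac{m}{ab}, \qquad \pi_i = \frac{d_i^-d_i^+}{ab}, \qquad z_i = (x_i,y_i) = \Big( \frac{d_i^- - 1}{a}, \frac{d_i^+ - 1}{b} \Big), \qquad \Pi_n = \sum_i \pi_i \delta_{z_i}. \]
Lengths will be measured in units of $h$. Let also
\[ \nu = \frac1m \sum_i d_i^-d_i^+, \qquad \lambda_n = h(\nu-1) = \sum_i \pi_i - h, \qquad \Phi_n(u,v) = \int (1-e^{-ux-vy}) \, \d\Pi_n. \]
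The renewal process of the introduction has steps $z_{\iota_1}, z_{\iota_2}, \ldots$, where the $\iota_k$ are i.i.d.\ with $\P(\iota_1 = i) = \pi_i/(h\nu)$.

\subsection{Assumptions on the degrees}

\begin{assA}
The following three conditions hold.
\begin{itemize}
\item[\textnormal{(S)}] $m \to \infty$, $\log m = o(h)$ and $h = O(\min(a,b))$.
\item[\textnormal{(C)}] $\lambda_n \to \lambda \in \R$.
\item[\textnormal{(R)}] $\Phi_n$ converges pointwise on $\R_+^2$ to the Laplace exponent
\[ \Phi(u,v) = \sigma_- u + \sigma_+ v + \int (1-e^{-ux-vy}) \, \Pi(\d x, \d y) \]
of a two-dimensional subordinator, with $\Phi(\infty,0) = \Phi(0,\infty) = \infty$.
\end{itemize}
\end{assA}

Condition (C) places the graph in its critical window. Condition (R) says that the renewal process, run at speed $h$, converges to a subordinator neither of whose coordinates is compound Poisson. Next, for $u \le a$ and $v \le b$ let
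\[ \psi_n^-(u) = \frac1b \sum_i d_i^+ \, \E \big( \Bin(d_i^-, u/a) - 1 \big)^+, \qquad \psi_n^+(v) = \frac1a \sum_i d_i^- \, \E \big( \Bin(d_i^+, v/b) - 1 \big)^+. \]
These functions converge to $\psi^-(u) = \int_0^u \Phi(s,0) \d s$ and $\psi^+(v) = \int_0^v \Phi(0,s) \d s$, see Section~\ref{sub:psi}. We put
\[ I_n(w) = \int_w^a \frac{\d u}{\psi_n^-(u)} + \int_w^b \frac{\d v}{\psi_n^+(v)}. \]

\begin{assG}
$\lim_{w \to \infty} \limsup_n I_n(w) = 0$.
\end{assG}

Together, A and G imply $\limsup_n I_n(1) < \infty$. Both are invariant under reversal of all edges.

\subsection{Main result}

\begin{theorem} \label{thm:main}
Suppose that Assumption A holds.
\begin{enumerate}
\item Each of the sequences $\diam(G_n)/h$ and $\lp(G_n)/h$ is tight if and only if $\limsup_n I_n(1) < \infty$.
\item If Assumption G also holds, then
\[ h^{-1} \big( \diam(G_n), \lp(G_n) \big) \Rightarrow (\cD, \cL), \]
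where $0 < \cD \le \cL < \infty$ almost surely and the law of $(\cD,\cL)$ depends only on $(\lambda, \Phi)$.
\end{enumerate}
\end{theorem}

The strategy is as follows. For $\theta > 0$, fix a set $\cA$ of $[\theta b]$ sources and a set $\cB$ of $[\theta a]$ sinks. Let $\Gamma_n(\theta)$ be the union of all walks from $\cA$ to $\cB$. We show that for large $\theta$ every path of $G_n$ lies in $\Gamma_n(\theta)$, apart from two short ends. We then compute the limit law of $\Gamma_n(\theta)$.

\subsection{Description of the limit} \label{sub:limit}

By Lemma~\ref{lemma:Pi} below, the restriction of $\Pi$ to $(0,\infty)^2$ has the form $\sum_{j \in \cH} \xi_j \eta_j \delta_{(\xi_j,\eta_j)}$, where $\cH$ is an initial segment of $\{1,2,\ldots\}$, possibly empty or infinite. We call the elements of $\cH$ \emph{hubs}.

Let $L$ be the spectrally positive L\'evy process with $\log \E(e^{-vL(1)}) = \psi^+(v) - \lambda v$. Hub $j$ contributes $\xi_j \delta_{\eta_j}$ to its L\'evy measure. Let $N_j$ be the Poisson process of rate $\xi_j$ that counts the corresponding jumps, and set
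\[ X(t) = L(t) - \psi^-(t) - \sum_{j \in \cH} \eta_j \big[ (N_j(t)-1)^+ - \E (N_j(t)-1)^+ \big]. \]
The derivative of $\sum_j \eta_j \E(N_j(t)-1)^+$ is $\sum_j \xi_j\eta_j(1-e^{-t\xi_j}) \le \Phi(t,0)$. Hence $X$ is well defined and $L - X$ is non-decreasing. For $x,y > 0$ let
\[ T(y) = \inf\{t : X(t) \le -y\} \in [0,\infty], \qquad F_{\lambda,\Phi}(x,y) = \E \big( e^{-xT(y)} \big). \]
For $J \subset \cH$ with $\sum_J \xi_j\eta_j < \infty$, removing the hubs in $J$ gives the parameters
\[ \lambda^J = \lambda - \sum_{j \in J} \xi_j\eta_j, \qquad \Phi^J(u,v) = \Phi(u,v) - \sum_{j \in J} \xi_j\eta_j (1-e^{-u\xi_j - v\eta_j}). \]

To record which hubs are used we work in $\mathbb M = \R_+^2 \times \N^{\cH}$, with the product topology. Let $\mathbf e_j$ be the $j$th unit vector of $\N^\cH$. We lift $\Pi$ to a measure $\widehat \Pi$ on $\mathbb M$ by giving last coordinate $\mathbf e_j$ to the atom of hub $j$, and last coordinate $0$ to the mass on the axes. Let $\Xi$ be the $\mathbb M$-valued subordinator with drift $(\sigma_-,\sigma_+,0)$ and L\'evy measure $\widehat\Pi$. For $k,l \ge 1$ with $k + l \ge 3$ let
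\[ \mu_{k,l} = x^{k-1}y^{l-1} \, \widehat\Pi + \big( \sigma_- 1_{(k,l) = (2,1)} + \sigma_+ 1_{(k,l) = (1,2)} \big) \delta_0. \]
Finally, let $F_\theta(x,y,\mathbf n) = F_{\lambda^J,\Phi^J}(\theta+x,\theta+y)$ if $\mathbf n$ is the indicator of a set $J$ as above, and $F_\theta(x,y,\mathbf n) = 0$ otherwise.

A \emph{shape} is a finite, possibly empty, directed multigraph $K$ with two properties. Each vertex is a source, a sink, or a \emph{branch vertex} $u$, whose degrees satisfy $k_u,l_u \ge 1$ and $k_u+l_u \ge 3$. Each edge lies on a walk from a source to a sink. We write $|K|$ for the number of edges and $s(K)$ for the total number of sources and sinks. Automorphisms act on vertices and edges.

A \emph{network} is a shape with edge lengths $\ell \in (0,\infty)^{|K|}$, up to isomorphism, and $|\ell|$ is its total length. As in~\cite{GS}, networks converge when their shapes are eventually equal and their lengths converge. We define $\diam$ and $\lp$ of a network as suprema over all points of its edges. They are continuous, because changing each edge length by a factor in $[1-\varepsilon,1+\varepsilon]$ changes them by such a factor. Merging edges at the vertices of degrees $(1,1)$ and dividing lengths by $h$ turns $\Gamma_n(\theta)$ into a network $\Gamma_n(\theta)/h$.

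\begin{theorem} \label{thm:span}
Under Assumptions A and G we have $\Gamma_n(\theta)/h \Rightarrow \Gamma(\theta)$ for every $\theta > 0$, where for $f \ge 0$
\begin{equation} \label{eq:law}
\E f(\Gamma(\theta)) = \sum_K \frac{\theta^{s(K)}}{|\Aut K|} \int \d\ell \, f(K,\ell) \, e^{\lambda |\ell|} \int \prod_u \mu_{k_u,l_u}(\d\zeta_u) \, \E F_\theta \Big( \Xi(|\ell|) + \sum_u \zeta_u \Big).
\end{equation}
Here $u$ ranges over the branch vertices of $K$. Moreover, $(\diam, \lp)(\Gamma(\theta)) \Rightarrow (\cD,\cL)$ as $\theta \to \infty$.
\end{theorem}

\begin{remark} \label{rk:ER}
If $\Phi(u,v) = u+v$, then $X(t)$ is a standard Brownian motion plus $\lambda t - t^2/2$. All branch vertices have total degree $3$, and the density in~\eqref{eq:law} reduces to
\[ |\Aut K|^{-1} \, \theta^{s(K)} e^{\lambda|\ell|} \, \E \big( e^{-(\theta+|\ell|) T(\theta+|\ell|)} \big). \]
We denote the limit in Theorem~\ref{thm:main} by $(\cD_\lambda,\cL_\lambda)$ in this case.
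\end{remark}

\subsection{Example showing that Assumption A does not give tightness}

Take $a=b=h=n$. For $j \le n$, give vertex $j$ in-degree and out-degree $d_j = [nj^{-1/2}]$. Add $\sum_j d_j(d_j-1)$ sources and as many sinks, and complete with vertices of degrees $(1,1)$ so that $m = n^3$. Then $\lambda_n = 0$, and Assumption A holds with $\Phi(u,v) = \sum_j j^{-1}(1-e^{-(u+v)/\sqrt j})$. Here $\psi^+(v) = O(v\log v)$, so $I_n(1) \to \infty$ by Fatou's lemma and $\diam(G_n)/h$ is not tight.

\section{Four models} \label{sec:models}

In this section the degrees are random, $a$ and $b$ are deterministic, and $m/n$ converges in probability to a positive constant. Condition (S) will be clear. We check in each case that $(\lambda_n,\Phi_n)$ converges in finite-dimensional distributions to a pair as in Assumption A, possibly random, and that for some $\delta > 0$
\begin{equation} \label{eq:poly}
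\sup_{1 \le v \le b} v^{1+\delta}/\psi_n^+(v) \quad \text{is tight.}
\end{equation}
The same bound for $\psi_n^-$ follows by symmetry. Along subsequences, Skorohod's representation then makes Assumptions A and G hold almost surely. So the convergence in Theorem~\ref{thm:main} holds, with a mixture over $(\lambda,\Phi)$ as limit.

\medskip
\noindent {\bf Model 1 (Erd\H{o}s--R\'enyi).} In $\vec G(n,p)$, each of the $n(n-1)$ directed edges is present independently with probability $p$.

\begin{corollary}
If $p = 1/n + \lambda n^{-4/3}$, then $n^{-1/3}(\diam,\lp)(\vec G(n,p)) \Rightarrow (\cD_\lambda,\cL_\lambda)$.
\end{corollary}

\begin{proof}
Draw a Poisson number $m$ of edges, with mean $-n^2\log(1-p)$, and give them independent uniform heads and tails. Given its degrees, this multigraph is a configuration model. Erasing loops and merging parallel edges gives $\vec G(n,p)$, and preserves $\diam$ and $\lp$.

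Take $a=b=n^{1/3}$. We have $m = n + \lambda n^{2/3} + O_\P(\sqrt n)$. Given $m$, the sum $\sum d_i^-d_i^+$ is a sum of $m^2$ pairwise independent indicators of mean $1/n$, so $\lambda_n \Rightarrow \lambda$. The empirical law of the degrees converges, with all moments, to that of two independent Poisson variables of mean $1$, so $\Phi_n(u,v) \Rightarrow u+v$. Finally, $\E(\Bin(d,q)-1)^+ \ge q^2$ for $d \ge 2$, whence
\begin{equation} \label{eq:quad}
\psi_n^+(v) \ge \frac{v^2}{ab^2} \, \#\{i : d_i^- \ge 1, d_i^+ \ge 2\}.
\end{equation}
This gives~\eqref{eq:poly}.
\end{proof}

In the other models the degrees are $n$ independent copies of a pair $(D^-,D^+)$ with
\[ \E(D^-) = \E(D^+) = \E(D^-D^+) = \mu \in (0,\infty), \]
conditioned on $S_n = 0$, where $S_k = \sum_{i \le k}(d_i^- - d_i^+)$. We assume that $D^- - D^+$ either vanishes, in which case the conditioning is void, or has lattice span $1$. In the second case it will be attracted to a centered stable law of index in $(1,2]$, with norming sequence $B_n$.

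By the local limit theorem~\cite[\S 50]{GK}, for $t<1$ the conditioned law of the first $[tn]$ pairs has density $g_t(S_{[tn]}/B_n) + o(1)$ with respect to the unconditioned law. Here $g_t$ is bounded and continuous and the error is uniform. Laws of large numbers therefore survive the conditioning, by applying them to each half of the sample. So do lower bounds on $\psi_n^\pm$, by using one half only. We thus argue without the conditioning, except at the end of Model~4.

\medskip
\noindent {\bf Model 2 (light tails).} Assume that $D^\pm$ have finite variance and that $s_\pm = \E(D^-D^+(D^\pm-1)) \in (0,\infty)$. These moment conditions are weaker than those of~\cite{DX}. The positivity of $s_\pm$ excludes degenerate cases such as random mappings, whose diameter is of order $\sqrt n$.

\begin{corollary} \label{cor:DX}
In Model 2, $\mu^{-1}(s_-s_+/n)^{1/3} (\diam,\lp)(G_n) \Rightarrow (\cD_0,\cL_0)$. For the uniform simple directed graph with the same degrees, $n^{-1/3}\diam$ and $n^{-1/3}\lp$ are tight in $(0,\infty)$.
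\end{corollary}

\begin{proof}
Take $a = s_-(n/(s_-s_+))^{1/3}$ and $b = s_+(n/(s_-s_+))^{1/3}$, so that $h \sim \mu(n/(s_-s_+))^{1/3}$. The centered variable $(D^- - 1)D^+$ is in $L^{3/2}$, because $(D^-D^+)^{3/2} \le D^-D^+(D^-+D^+)$. Thus $\lambda_n = \sum (d_i^- - 1)d_i^+/(ab) \Rightarrow 0$ by the Marcinkiewicz--Zygmund law. The law of large numbers and a truncation give $\Phi_n(u,v) \Rightarrow u+v$, and~\eqref{eq:quad} gives~\eqref{eq:poly}.

When the empirical degree distribution converges with its first and second moments, the probability that $G_n$ is simple has a positive limit~\cite[Section 4]{CO}. Given that it is simple, $G_n$ is uniform. This proves the second claim.
\end{proof}

\noindent {\bf Model 3 (independent heavy tails).} Assume that $D^-$ and $D^+$ are independent, so that $\mu = 1$. For each sign, assume either that $\P(D^\pm > k) \sim c_\pm k^{-\alpha_\pm}$ with $c_\pm>0$ and $\alpha_\pm \in (1,2)$, or that $D^\pm$ has finite positive variance, in which case we set $\alpha_\pm = 2$. Let $\beta_\pm = 1/(\alpha_\pm-1)$ and $h_0 = n^{1/(1+\beta_-+\beta_+)}$.

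\begin{corollary}
In Model 3, $h_0^{-1}(\diam,\lp)(G_n)$ converges in distribution in $(0,\infty)^2$.
\end{corollary}

\begin{proof}
Take $a = h_0^{\beta_-}$ and $b = h_0^{\beta_+}$. As $s \downarrow 0$ we have $\E(D^\pm(1-e^{-s(D^\pm-1)})) \sim \kappa_\pm s^{\alpha_\pm-1}$ with $\kappa_\pm > 0$. By independence, $\E\Phi_n(u,v) \to \kappa_- u^{\alpha_- - 1} + \kappa_+ v^{\alpha_+ - 1}$, and $\E\lambda_n = 0$. Choose $p$ with $1 + 1/(\beta_-+\beta_+) < p < \min(\alpha_-,\alpha_+)$. By the von Bahr--Esseen inequality, the centered $p$th absolute moments of $\lambda_n$ and $\Phi_n(u,v)$ are $O(n(ab)^{-p}) = o(1)$.

If $\alpha_+ = 2$, then~\eqref{eq:quad} gives~\eqref{eq:poly}. Otherwise, $a\psi_n^+(v)$ is at least the number of $i$ with $d_i^- \ge 1$ and $d_i^+ \ge 2b/v$. This number is binomial with mean at least $cav^{\alpha_+}$. Chebyshev's inequality at $v = 1,2,4,\ldots$ and monotonicity give~\eqref{eq:poly}.
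\end{proof}

\noindent {\bf Model 4 (joint heavy tails).} Let $\gamma \in (2,3)$. Assume that $n\P(n^{-1/\gamma}(D^-,D^+) \in \cdot)$ converges weakly, away from the origin, to a measure $\Lambda$ with $\Lambda((0,\infty)^2) > 0$.

\begin{corollary}
In Model 4, $n^{2/\gamma-1}(\diam,\lp)(G_n)$ converges in distribution in $(0,\infty)^2$.
\end{corollary}

\begin{proof}
Take $a=b=n^{1/\gamma}$. The points $z_i$ converge, away from the origin, to a Poisson process $(\xi_j,\eta_j)$ of intensity $\Lambda$. The pairs with $d_i^-+d_i^+ \le \varepsilon a$ contribute $O(\varepsilon^{4-\gamma}) + o(1)$ to the variance of $\lambda_n$, and $O(\varepsilon^{3-\gamma})$ to the mean of $\Phi_n(u,v)$. Hence $\lambda_n$ and $\Phi_n(u,v)$ converge jointly to the compensated sum of the $\xi_j\eta_j$ and to $\sum \xi_j\eta_j(1-e^{-u\xi_j-v\eta_j})$. Since $\gamma > 2$, we have $\sum \xi_j\eta_j = \infty$ almost surely, as (R) requires.

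Next, $v\psi_n^+(v)$ is at least the number of $i$ with $\min(d_i^-,d_i^+) \ge 2b/v$, which is binomial with mean at least $cv^\gamma$. As before, $\psi_n^+(v) \ge cv^{\gamma-1}$ on $[w,b]$ with probability at least $1 - Cw^{-\gamma}$. Since $\psi_n^+(1) \Rightarrow \psi^+(1) > 0$, this gives~\eqref{eq:poly}.

It remains to see that conditioning does not change the random limit. The partial sums defining $\lambda_n$ and finitely many values of $\Phi_n$ converge to a L\'evy process without Gaussian part, while $S_{[tn]}/\sqrt n$ converges to a Brownian motion. Any joint limit is a L\'evy process, so these two components are independent. The density $g_t$ therefore does not affect the limit of the first $[tn]$ terms. By exchangeability, the other terms are negligible as $t \uparrow 1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:span}} \label{sec:proof}

Assumption A is in force in all of this section. Assumption G is mentioned when it is used.

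\subsection{Preliminary results}

\subsubsection{The step distribution}

Write $\cH_r = \cH \cap [1,r]$.

\begin{lemma} \label{lemma:Pi}
We have $x\Pi_n \to \sigma_-\delta_0 + x\Pi$ and $y\Pi_n \to \sigma_+\delta_0 + y\Pi$ vaguely on $\R_+^2$, and $\lim_{R \to \infty}\limsup_n \Pi_n(x+y>R) = 0$. The measure $\Pi$ has the form stated in Section~\ref{sub:limit}. The vertices can be numbered so that $z_j \to (\xi_j,\eta_j)$ for each $j \in \cH$, and then
\begin{equation} \label{eq:hubs}
\lim_{r \to \infty} \limsup_n \sum_{i \notin \cH_r} \pi_i^2 = 0.
\end{equation}
In particular, $\sum_i \pi_i^2 = O(1)$.
\end{lemma}

\begin{proof}
By concavity, the partial derivatives of $\Phi_n$ converge on $(0,\infty)^2$. They are the Laplace transforms of $x\Pi_n$ and $y\Pi_n$, which gives the vague convergence. The tail bound follows from $\Pi_n(x+y>R) \le 2\Phi_n(1/R,1/R)$.

We have $\pi_i = (x_i+1/a)(y_i+1/b)$, so the counting measures $\sum \delta_{z_i}$ converge vaguely on $(0,\infty)^2$ to $\Pi/(xy)$. This limit is then a counting measure $\sum_{\cH}\delta_{(\xi_j,\eta_j)}$, and the numbering exists.

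In~\eqref{eq:hubs}, the vertices with $x_i+y_i>R$ contribute at most $\Pi_n(x+y>R)^2$. For the others we may replace $\pi_i^2$ by $\pi_ix_iy_i$ with total error $o(1)$, since $\sum \pi_i \sim h = o(ab)$. Let $\chi \ge 0$ be continuous, compactly supported and equal to $1$ on $\{x+y \le R\}$. Then $\sum_{i \notin \cH_r} \pi_ix_iy_i\chi(z_i)$ tends to $\sum_{j>r}(\xi_j\eta_j)^2\chi(\xi_j,\eta_j)$, the tail of a convergent series. Let $r \to \infty$ and then $R \to \infty$.
\end{proof}

Since $\sum d_i^+(d_i^- - 1) = ab\lambda_n$, the number of sources is
\[ \sum_i d_i^+(d_i^- - 1)^+ - ab\lambda_n \ge ab \big( \tfrac12 \Pi_n(x>0) - \lambda_n \big). \]
By (R), $\Pi_n(x>0) \to \infty$. So the set $\cA$ exists for large $n$, and by symmetry so does $\cB$.

\subsubsection{The functions $\psi_n^\pm$} \label{sub:psi}

We have $\E(\Bin(d,q)-1)^+ = dq - 1 + (1-q)^d$. Therefore
\begin{equation} \label{eq:gf}
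\frac bm \sum_i d_i^- \big( 1 - (1-v/b)^{d_i^+} \big) = v + \frac{\lambda_n v - \psi_n^+(v)}{h}.
\end{equation}
The derivative of $\psi_n^+$ is $\sum \pi_i(1-(1-v/b)^{d_i^+-1}) = \Phi_n(0,-b\log(1-v/b))$, so $\psi_n^+ \to \psi^+$ locally uniformly. This derivative is non-decreasing, concave and zero at $0$. Hence $\psi_n^+(v)/v$ is non-decreasing and $\psi_n^+(v)/v^2$ is non-increasing. By (R), $\psi^+(v)/v \to \infty$. The same statements hold for $\psi_n^-$, and we use them freely.

\subsubsection{Counting paths}

Any $j$ prescribed disjoint pairs of stubs are edges with probability $1/(m)_j$. There are at most $\sum d_i^-d_i^+ = m\nu$ ways to choose an inner vertex of a path together with its two stubs. All our first moment bounds follow from these two facts and from
\begin{equation} \label{eq:count}
(m\nu)^j/(m)_j = e^{\lambda j/h} + o(1) \quad \text{uniformly in } j \le th,
\end{equation}
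which holds for each $t$ because $h^2 = o(m)$. For instance, the expected number of edges on cycles of length at most $k \le th$ is at most $C_tk$.

\subsection{Long paths and long geodesics}

\subsubsection{Peeling} \label{sub:peeling}

The following procedure applies to any degree sequence. Give independent uniform marks in $[0,1]$ to the out-stubs, and fix a level $q_0$. Let $U_i(q)$ be the number of out-stubs of $i$ with mark at most $q$, and $U(q) = \sum U_i(q)$.

A first-in first-out queue initially holds the in-stubs of the vertices of out-degree $0$. At each step, the first in-stub leaves the queue and is paired with the unpaired out-stub of largest mark. We say that this edge is \emph{peeled}. When a vertex has no unpaired out-stub left, its in-stubs join the queue. We stop when the queue is empty or all marks above $q_0$ are used, and we match the remaining stubs uniformly. The order of the marks is uniform and independent of $U(q_0)$, so the result is a configuration model.

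The first \emph{round} treats the initial queue, and round $j+1$ treats the stubs that joined during round $j$. If an edge is peeled in round $j$, all edges leaving its head were peeled in earlier rounds. Thus the peeled edges of any walk form a final segment, whose length is at most the number of rounds.

When exactly the marks above $q$ have been used, the length of the queue is
\begin{equation} \label{eq:queue}
Q(q) = U(q) - \sum_i d_i^- 1_{U_i(q) \ge 1} = \sum_i d_i^-(U_i(q)-1)^+ - \sum_i (d_i^- - 1)U_i(q).
\end{equation}
Suppose that $Q(q) \ge \phi(q)$ and $U(q) \le 2mq$ on $[q_0,1]$, where $\phi$ is positive and non-decreasing on $[q_0/2,1]$. Then the procedure reaches level $q_0$. A complete round that starts with $j$ unpaired out-stubs peels at least $\phi(q_0 \vee \frac{j}{2m})$ edges. So the number of rounds is at most
\begin{equation} \label{eq:rounds}
1 + \int_0^m \frac{\d s}{\phi(q_0 \vee \frac{s}{2m})} \le 1 + 4m \int_{q_0/2}^1 \frac{\d q}{\phi(q)}.
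\end{equation}
Each $U_i(q)/q$ is a martingale as $q$ decreases. By Doob's inequality, the condition on $U$ fails with probability at most $1/(mq_0)$.

\begin{lemma} \label{lemma:peel}
Assume that $\limsup_n I_n(1) < \infty$, and let $\delta > 0$ and $w \ge 1$. There is $R$ such that, for large $n$ and with probability at least $1-\delta$, $G_n$ has a subgraph $\Theta$ with the following properties.
\begin{enumerate}
\item In any walk, the edges that belong to $\Theta$ are consecutive, and there are at most $2+128hI_n(w)$ other edges.
\item $\Theta$ has at most $Rh$ edges, and at most $R$ vertices whose degrees in $\Theta$ satisfy $d^- \ge 1$ and $d^+ \ge 2$.
\end{enumerate}
In particular, $\lp(G_n)/h$ is tight.
\end{lemma}

\begin{proof}
We peel from the sinks, and then from the sources.

\emph{First stage.} Write the right-hand side of~\eqref{eq:queue} as $P(q) - M(q)$. The variable $M(1/b)$ has mean $a\lambda_n$. Its terms with $x_i > 1$ are non-negative, with total mean at most $a\Pi_n(x>1)$. The other terms have total variance at most $m/b + a^2\int_{x \le 1}x\,\d\Pi_n = O(a^2)$. Hence $\E|M(1/b)| \le Ca$. By Doob's inequality, with probability at least $1 - C/R_1$,
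\[ M(v/b) \le R_1av \quad \text{for all } v \in [1,b]. \]

The variable $P(v/b)$ has mean $a\psi_n^+(v)$. Since $((k-1)^+)^2 \le k(k-1)$, its variance is at most $a^2v^2\sum\pi_i^2$. Let $v_0 \ge 2w$ and $v_j = 2^jv_0$. The probability that $P(v_j/b) < a\psi_n^+(v_j)/2$ for some $v_j \le b$ is at most
\begin{equation} \label{eq:dyadic}
C \sum_j \Big( \frac{v_j}{\psi_n^+(v_j)} \Big)^2 \le 2C \, \frac{v_0}{\psi_n^+(v_0)} \, I_n(1),
\end{equation}
which is small for large $v_0$. Outside this event, $P(v/b) \ge a\psi_n^+(v)/8$ on $[v_0,b]$, because $P$ is non-decreasing.

We fix $R_1$ and then $v_0$ so large that, with probability at least $1-\delta/3$, we have $Q(v/b) \ge a\psi_n^+(v)/16$ on $[v_0,b]$. We peel down to $q_0 = v_0/b$. By~\eqref{eq:rounds}, this takes at most $1 + 64h\int_w^b \d v/\psi_n^+(v)$ rounds.

\emph{Second stage.} Write $U_i = U_i(q_0)$. Given the marks, the unpaired stubs form a configuration model with $m' = U(q_0)$ edges, and $m'/(hav_0) \Rightarrow 1$. In it, vertex $i$ has out-degree $U_i$, and it has in-degree $d_i^-$ if $U_i \ge 1$. We peel this model with all directions reversed.

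To do so, give new independent marks to all in-stubs of $G_n$, and let $U_i'(q)$ count those of $i$ with mark at most $q$. In the analogue of~\eqref{eq:queue}, the vertices with $U_i = 0$ contribute non-negative terms. So the queue length is at least $P'(q) - M'(q)$, where
\[ P'(q) = \sum_{i : x_i \le 1} U_i \, (U_i'(q)-1)^+, \qquad M'(q) = \sum_i (U_i-1)^+ \, U_i'(q). \]
The process $M'(q)/q$ is a non-negative martingale as $q$ decreases, with mean $a\psi_n^+(v_0)$. Thus $M'(u/a) \le R_2u$ for all $u \le a$, with probability at least $1-\psi_n^+(v_0)/R_2$. Also,
\[ \E P'(u/a) \ge v_0 \big( \psi_n^-(u) - u\Pi_n(x>1) \big), \qquad \Var P'(u/a) \le u^2 \Big( v_0 \int_{x \le 1} x\,\d\Pi_n + v_0^2 \sum_i \pi_i^2 \Big). \]

Arguing as for~\eqref{eq:dyadic}, we fix $R_2$ and then $u_0 \ge 2w$ so that the following holds with probability at least $1-\delta/3$: the bound on $M'$ is valid, and $P'(u/a) - M'(u/a) \ge v_0\psi_n^-(u)/16$ on $[u_0,a]$. We peel down to level $u_0/a$. Note that $m'u_0/a \to \infty$ in probability. By~\eqref{eq:rounds} with $m' \le 2hav_0$, this takes at most $1 + 128h\int_w^a \d u/\psi_n^-(u)$ rounds.

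Let $\Theta$ consist of the edges that were never peeled. The first stage removes a final segment of any walk, and the second stage removes an initial segment of what is left. This gives (1). The number of edges of $\Theta$ is at most $2m'u_0/a \le 4u_0v_0h$. A vertex with $d^- \ge 1$ and $d^+ \ge 2$ in $\Theta$ contributes at least $1$ to $M'(u_0/a) \le R_2u_0$. This gives (2).
\end{proof}

\subsubsection{Geodesics that miss $\cB$}

Let $\Delta_n(\theta)$ be the maximal length of a geodesic whose first vertex does not lead to $\cB$.

\begin{lemma} \label{lemma:geo}
Under Assumption G, $\lim_{\theta \to \infty} \limsup_n \E(\Delta_n(\theta))/h = 0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon \in (0,1)$ and let $k = [\varepsilon h]$.

\emph{One direction.} Suppose that at most $ab$ edges have been revealed, none of them ending in $\cB$. Let $s$ be an unpaired out-stub. Declare visited the owner of $s$ and the endpoints of the revealed edges. Generation $0$ is $\{s\}$, and we pair the stubs of generations $0,\ldots,k-1$ in order. When a pairing reaches an unvisited vertex, this vertex becomes visited and its out-stubs join the next generation. The exploration is interrupted after $[ab]$ pairings. It \emph{succeeds} if it is interrupted or if generation $k$ is non-empty.

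At most $2ab = 2m/h$ edges are ever revealed. So the offspring of each pairing is conditionally dominated by a variable $Z$ with
\[ \P(Z \ge l) = \min \Big( 1, \frac{1}{m(1-2/h)} \sum_i d_i^- 1_{d_i^+ \ge l} \Big), \qquad l \ge 1. \]
We have $\E(Z) \le 1 + C/h$, so the expected number of pairings is at most $Ck$.

Let $p_j$ be the probability that a Galton--Watson process with offspring $Z$ is alive in generation $j$, and let $v_j = bp_j$. The sequence $v_j$ is non-increasing, and~\eqref{eq:gf} gives $v_{j+1} \le v_j + (Cv_j - \psi_n^+(v_j))/h$. If $w$ is large and $v_j \ge w$, it follows that $v_{j+1} \le v_j - \psi_n^+(v_j)/(2h)$. Hence $v_j \ge w$ forces $j \le 2hI_n(w)$, and Assumption G yields $p_{[k/3]} \le C_\varepsilon/b$. Since $h = O(a)$, the exploration succeeds with probability at most $p_k + Ck/[ab] \le C_\varepsilon/b$.

We now bound the probability that it succeeds without reaching $\cB$. Let $r = [\rho hb]$, with $\rho > 0$ so small that $2r \le [ab]$.
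\begin{itemize}
\item The probability of making at least $2r$ pairings without reaching $\cB$ is at most $(Ck/r)(1-|\cB|/m)^r \le Ce^{-\theta\rho/2}/(\rho b)$.
\item If the exploration succeeds with fewer than $2r$ pairings, some generation of index in $[k/3,2k/3]$ has between $1$ and $7r/k$ stubs. One of these stubs has descendants $[k/3]$ generations later. Stopping at the first such generation bounds the probability by $(7r/k)\,p_{[k/3]}^2 \le C_\varepsilon\rho/b$.
\end{itemize}
Taking $\rho = \theta^{-1/2}$, we get a bound $\delta_\varepsilon(\theta)/b$, where $\delta_\varepsilon(\theta) \to 0$ as $\theta \to \infty$.

\emph{Both directions.} Call a vertex \emph{bad} if it is the midpoint of a geodesic of length $2k+2$ and does not lead to $\cB$. Fix a vertex $i$, an in-stub $s'$ of $i$ and an out-stub $s$ of $i$. Run the exploration from $s'$ with directions reversed. It reveals no edge ending in a sink. If $s$ is still unpaired, run next the exploration from $s$. The probability that both succeed and that $\cB$ is not reached is at most $C_\varepsilon\delta_\varepsilon(\theta)/(ab)$.

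We claim that this event occurs if $i$ is bad, its geodesic uses $s'$ and $s$, and $i$ lies on no cycle of length at most $2k+1$. If the first exploration failed, it would die out before generation $k$. It would then visit each vertex of the first half of the geodesic in turn. But the vertex at distance $k$ from $i$ has an in-stub, which cannot belong to a generation smaller than $k$. So the first exploration succeeds. The vertices it visits lead to $i$ in at most $k$ steps, so none of them comes after $i$ on the geodesic. Hence $s$ is unpaired, and the same argument shows that the second exploration succeeds.

There are $m\nu$ triples $(i,s',s)$. With~\eqref{eq:count} for the short cycles, the expected number of bad vertices is at most $C\varepsilon h + C_\varepsilon\delta_\varepsilon(\theta)h$, where $C$ does not depend on $\varepsilon$. There are at least $\Delta_n(\theta) - 2k - 1$ bad vertices. Let $n \to \infty$, then $\theta \to \infty$, and then $\varepsilon \to 0$.
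\end{proof}

\subsubsection{Lower bounds on the diameter}

\begin{lemma} \label{lemma:lower}
We have $\lim_{t \downarrow 0}\limsup_n \P(\diam(G_n) < th) = 0$. If $I_n(1) \to \infty$, then $\diam(G_n)/h \to \infty$ in probability.
\end{lemma}

\begin{proof}
Let $k = [th]$. Run the previous exploration without interruption, with the out-stubs of $[b]$ sources as generation $0$. If generation $k$ is non-empty, then $\diam(G_n) \ge k$.

Let $W$ be the current sum of $\pi_i$ over the visited vertices. By~\eqref{eq:count}, vertex $i$ is visited with probability at most $\min(1, C_td_i^-/a)$. So the final value of $W$ has mean at most $C_t\int \min(1,x+1/a)\,\d\Pi_n \le C_t'$, and we may take $C_t'$ non-decreasing in $t$.

Fix $R$ and let $\chi(v) = \psi_n^+(v) + (R+|\lambda|+1)v$. As long as $W \le R$, equation~\eqref{eq:gf} shows that the offspring $Z$ of the next pairing satisfies, conditionally on the past,
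\[ b \, \E \big( 1-(1-v/b)^Z \big) \ge v - \chi(v)/h. \]
Let $v_0$ be the largest $v \le b$ with $\psi_n^+(v) \le hv/4$, so that $v_0 \to \infty$. Let $v_{j+1} = v_j - \chi(v_j)/h$. Then $v_{j+1} \ge v_j/2$, hence $\chi(v_{j+1}) \ge \chi(v_j)/4$, and so
\begin{equation} \label{eq:lower}
\int_{v_k}^{v_0} \frac{\d v}{\chi(v)} \le 4t.
\end{equation}
Give weight $1 - v_{k-j}/b$ to each unpaired stub of generation $j$. The product of these weights is a supermartingale until $W$ exceeds $R$, and it equals $1$ if the exploration dies out before generation $k$. Therefore
\[ \P(\diam(G_n) < k) \le e^{-v_k/2} + C_t'/R. \]

For fixed $w$ and $R$, \eqref{eq:lower} gives $v_k \ge w$ when $t$ is small, which proves the first claim. For the second, by symmetry and by passing to subsequences we may assume that $\int_1^b \d v/\psi_n^+(v) \to \infty$. The part of this integral beyond $v_0$ is at most $(4/h)\log b = o(1)$. Moreover $\chi \le C_R\psi_n^+$ on $[1,b]$. So~\eqref{eq:lower} forces $v_k \to \infty$ for all $t$ and $R$.
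\end{proof}

\subsection{Convergence of $\Gamma_n(\theta)$}

We first compute the probability that given sources do not lead to given sinks.

\begin{lemma} \label{lemma:F}
Let $\cA'$ and $\cB'$ be deterministic sets of sources and sinks with $|\cA'|/b \to y > 0$ and $|\cB'|/a \to x > 0$. The probability that there is no walk from $\cA'$ to $\cB'$ tends to $F_{\lambda,\Phi}(x,y)$.
\end{lemma}

\begin{proof}
Give each in-stub $s$ an independent Poisson clock $N_s^n$ of rate $1/a$, and let $N_i^n$ be the sum of the clocks of vertex $i$. Initially the out-stubs of $\cA'$ are active. When an in-stub rings for the first time, it is paired with an active out-stub. When a vertex rings for the first time, its out-stubs become active. This explores everything reachable from $\cA'$. Until it vanishes, the number of active stubs is $|\cA'| + bX_n(t)$, where
\[ bX_n(t) = \sum_i d_i^+ 1_{N_i^n(t) \ge 1} - \sum_s 1_{N_s^n(t) \ge 1}. \]
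We have $X_n = L_n - Y_n + Y_n'$ with
\[ bL_n = \sum_i (d_i^+-1)N_i^n, \qquad bY_n = \sum_i d_i^+(N_i^n-1)^+, \qquad bY_n' = \sum_s (N_s^n-1)^+. \]

With $v' = b(1-e^{-v/b})$, a direct computation gives
\[ \log\E(e^{-vL_n(1)}) = e^{v/b} \big( \psi_n^+(v') - \lambda_nv' \big) \to \psi^+(v) - \lambda v. \]
The terms of $L_n$ indexed by $\cH_r$ are independent of the others and converge. So the L\'evy process $(L_n, (N_j^n)_{j \in \cH_r})$ converges to $(L,(N_j)_{j \in \cH_r})$ at time $1$, and hence in the Skorohod topology~\cite[Corollary VII.3.6]{JS}.

Next, $\E Y_n'(t)$ has derivative $h(1-e^{-t/a}) \le Ct$, and $\E(Y_n(t)-Y_n'(t))$ has derivative
\[ \sum_i \pi_i(1-e^{-td_i^-/a}) - h(1-e^{-t/a}) = \lambda_n(1-e^{-t/a}) + e^{-t/a}\Phi_n(t,0) \to \Phi(t,0). \]
Let $Y_n^r$ be $Y_n$ without the terms in $\cH_r$. Then $\Var Y_n^r(t) \le t^2\sum_{i \notin \cH_r}\pi_i^2$ and $\Var Y_n'(t) \le t^2h/(ab)$. Both processes are non-decreasing, with means that are uniformly Lipschitz on compact sets. By~\eqref{eq:hubs}, they are locally uniformly close to their means in probability, as $n \to \infty$ and then $r \to \infty$. This proves that $X_n \Rightarrow X$.

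The function $T$ is almost surely continuous at $y$. Indeed, $X$ jumps only when $L$ does, so quasi-left-continuity gives continuity from the left. If $T(y) < \infty$, the increments of $X$ after $T(y)$ are at most those of $L$. These take negative values immediately~\cite[Theorem VII.1]{Bertoin}, which gives continuity from the right.

Remove from $X_n$ the terms of the stubs of $\cB'$. This changes it by $O_\P(1/b)$ on compact sets. The time $T_n$ at which the new process hits $-|\cA'|/b$ thus satisfies $T_n \Rightarrow T(y)$ in $[0,\infty]$. There is no walk from $\cA'$ to $\cB'$ exactly when no clock of $\cB'$ rings before $T_n$. This has probability $\E(e^{-|\cB'|T_n/a})$, which tends to $F_{\lambda,\Phi}(x,y)$.
\end{proof}

A \emph{candidate} is a partial matching $H$ of the stubs whose edges form a union of walks from $\cA$ to $\cB$. Let $H^\circ$ be its set of vertices other than sources and sinks. Put $\widehat z_i = (z_i,\mathbf e_i) \in \mathbb M$, with $\mathbf e_i = 0$ for $i \notin \cH$.

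\begin{lemma} \label{lemma:cand}
Let $H_n$ be candidates with a fixed shape and $O(h)$ edges. If $\sum_{i \in H_n^\circ}\widehat z_i \to \zeta$, then $\P(\Gamma_n(\theta) = H_n \mid H_n \subset G_n) \to F_\theta(\zeta)$.
\end{lemma}

\begin{proof}
Write $\zeta = (x,y,1_J)$. Delete the edges of $H_n$, and turn each unused stub of $H_n^\circ$ into a source or a sink. Given $H_n \subset G_n$, the result is a configuration model $G_n'$. Let $\cA'$ consist of the new sources and the unused elements of $\cA$, and define $\cB'$ likewise. Then $|\cA'|/b \to \theta+y$ and $|\cB'|/a \to \theta+x$.

Every vertex of $H_n$ is reachable from $\cA$ and leads to $\cB$. So a walk from $\cA'$ to $\cB'$ in $G_n'$ extends to a walk from $\cA$ to $\cB$ in $G_n$. Conversely, a walk from $\cA$ to $\cB$ that is not contained in $H_n$ contains a walk from $\cA'$ to $\cB'$. Thus $\Gamma_n(\theta) = H_n$ if and only if $G_n'$ has no such walk.

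By Lemma~\ref{lemma:F}, it remains to check that $G_n'$ satisfies Assumption A with the same $a,b$ and with parameters $(\lambda^J,\Phi^J)$. By (S),
\[ \sum_{i \in H_n^\circ} \sqrt{\pi_i} \le \sum_{i \in H_n^\circ} \Big( \frac{d_i^-}{a} + \frac{d_i^+}{b} \Big) = O(1). \]
So the sum of $\pi_i$ over $H_n^\circ \setminus \cH_r$ is at most $C\max_{i \notin \cH_r}\sqrt{\pi_i}$. By~\eqref{eq:hubs}, this vanishes as $n \to \infty$ and then $r \to \infty$. The measure removed from $\Pi_n$ therefore converges weakly to the finite measure $\sum_J \xi_j\eta_j\delta_{(\xi_j,\eta_j)}$. Since $h$ changes by $O(h/(ab)) = o(1)$, the claim follows.
\end{proof}

\begin{lemma} \label{lemma:span}
If $\limsup_n I_n(1) < \infty$, then~\eqref{eq:law} defines a probability law and $\Gamma_n(\theta)/h \Rightarrow \Gamma(\theta)$.
\end{lemma}

\begin{proof}
\emph{Truncation.} Let $\Omega_R$ be the event that $\Gamma_n(\theta)$ has at most $Rh$ edges and that its branch vertices satisfy $x_i+y_i \le R$. We only use $R \ge 1$ with $\Pi(x+y=R) = 0$. We claim that
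\begin{equation} \label{eq:trunc}
\lim_{R \to \infty} \liminf_n \P(\Omega_R) = 1.
\end{equation}
Each edge of $\Gamma_n(\theta)$ lies on a cycle or on a path from $\cA$ to $\cB$. By Lemma~\ref{lemma:peel}, it is enough to consider cycles and paths of length at most $th$, with $t$ fixed. By~\eqref{eq:count}, their expected total length is at most $C(h + abh^2/m) = O(h)$. The expected number of them that have $i$ as an inner vertex is at most $Cd_i^-d_i^+(h/m + abh^2/m^2) = O(\pi_i)$. The tail bound of Lemma~\ref{lemma:Pi} now gives~\eqref{eq:trunc}.

\emph{One shape.} Fix a shape $K$ with $p$ edges, $s$ sources and $s'$ sinks. Fix integer lengths $n_e \ge 1$ with sum $N \le Rh$. To embed it, we choose distinct elements of $\cA$ and $\cB$ for the sources and sinks. We then choose distinct vertices for the branch vertices and for the $N-p$ subdivision points, and finally the stubs used at these vertices. Each candidate of shape $K$ arises from exactly $|\Aut K|$ choices of lengths and embedding. Let
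\[ \mu_{k,l}^n = \sum_{i : x_i+y_i \le R} \frac{(d_i^-)_k(d_i^+)_l}{a^kb^l} \, \delta_{\widehat z_i}. \]
The sum over a branch vertex and its stubs is $a^{k_u}b^{l_u}$ times a sum with the weights of $\mu^n_{k_u,l_u}$. The sum over the subdivision points is $(m\nu)^{N-p}$ times an expectation over $\iota_1,\ldots,\iota_{N-p}$. Since $\sum k_u = p-s'$ and $\sum l_u = p-s$, we obtain
\begin{equation} \label{eq:sum}
\E \big( f(\Gamma_n(\theta)/h) ; \Omega_R, \text{ shape } K \big) = \frac{1}{|\Aut K|} \sum_{(n_e)} f \big( K,(n_e/h) \big) \, c_n(N) \, V_n(N).
\end{equation}
Here, by~\eqref{eq:count},
\[ c_n(N) = (|\cA|)_s(|\cB|)_{s'} \, a^{p-s'}b^{p-s} \, \frac{(m\nu)^{N-p}}{(m)_N} = (1+o(1)) \, \theta^{s(K)} h^{-p} e^{\lambda N/h}. \]
The term $V_n(N)$ is the integral, over the branch vertices and the $\iota$'s, of the function equal to $\P(\Gamma_n(\theta) = H \mid H \subset G_n)$ when these vertices are distinct and to $0$ otherwise. This probability does not depend on which sources, sinks and stubs the candidate $H$ uses.

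Let $N/h \to t$. By (C), (R) and Laplace transforms involving finitely many hubs, $\sum_{j \le N-p}\widehat z_{\iota_j} \Rightarrow \Xi(t)$. The weight of $i$ in $\mu_{k,l}^n$ is $\pi_i(x_i^{k-1}y_i^{l-1} + o(x_i+y_i))$, uniformly in $i$. So by Lemma~\ref{lemma:Pi}, $\mu_{k,l}^n$ converges weakly to the restriction of $\mu_{k,l}$ to $\{x+y \le R\}$.

The choices that repeat a vertex outside $\cH_r$ have total weight at most $C\sum_{i \notin \cH_r}\pi_i^2$. In the limit, the choices that repeat a hub outside $\cH_r$ have weight at most $C\sum_{j>r}(\xi_j\eta_j)^2$. By~\eqref{eq:hubs}, the indicator that the vertices are distinct therefore converges, jointly with the sum of their $\widehat z_i$, to the indicator that no hub is used twice. Lemma~\ref{lemma:cand} and the extended continuous mapping theorem give
\[ V_n(N) \to \int \prod_u 1_{x_u+y_u \le R} \, \mu_{k_u,l_u}(\d\zeta_u) \, \E F_\theta \Big( \Xi(t) + \sum_u \zeta_u \Big). \]
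Moreover $V_n$ is bounded. For $f \ge 0$ bounded and continuous, the Riemann sum~\eqref{eq:sum} thus converges to the term $K$ of~\eqref{eq:law}, restricted to $|\ell| \le R$ and $x_u+y_u \le R$.

\emph{Summing over shapes.} The mass of $\mu_{k,l}^n$ is at most $C_RR^{k+l}$, and there are at most $(Rh)^p/p!$ length vectors. So for $p \ge 1$, \eqref{eq:sum} is at most $C^p/(p!\,|\Aut K|)$, with $C$ independent of $K$ and $n$.

A shape with edges labelled $1,\ldots,p$ is determined by a partition of the $2p$ edge ends. Hence $\sum_{|K|=p} p!/|\Aut K|$ is at most the Bell number $\mathrm B_{2p}$. The shapes with $p$ edges then contribute at most
\[ C^p \, \mathrm B_{2p}/(p!)^2 \le (4C)^p \, \mathrm B_{2p}/(2p)!. \]
This is summable, because $\sum \mathrm B_jz^j/j! = \exp(e^z-1)$ is entire. We may therefore sum the limits over $K$. Letting $R \to \infty$, by~\eqref{eq:trunc} and monotone convergence, shows that $\E f(\Gamma_n(\theta)/h)$ tends to the right-hand side of~\eqref{eq:law}. Taking $f=1$ shows that the total mass is $1$.
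\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:span}}

Since $\diam \le \lp$, part (1) of Theorem~\ref{thm:main} follows from Lemma~\ref{lemma:peel} and from Lemma~\ref{lemma:lower} applied along a subsequence. From now on Assumption G holds.

\subsubsection{From geodesics to paths}

Let $\Lambda_n(\theta)$ be the maximal length of a path whose first vertex does not lead to $\cB$. We claim that, on the event of Lemma~\ref{lemma:peel},
\begin{equation} \label{eq:Lambda}
\Lambda_n(\theta) \le 2 + 128hI_n(w) + (R+1)(\Delta_n(\theta)+2).
\end{equation}
Take such a path and keep its part in $\Theta$. Cut this part at its inner vertices of out-degree at least $2$ in $\Theta$, which leaves at most $R+1$ pieces. Let $i_0,\ldots,i_l$ be a piece with $l \ge 2$. Any walk from $i_1$ to $i_{l-1}$ can be extended by the first and last edges of the piece, so it lies in $\Theta$ by property (1). It must then follow the piece, whose inner vertices have out-degree $1$ in $\Theta$. Hence $i_1,\ldots,i_{l-1}$ is a geodesic of $G_n$, and $l-2 \le \Delta_n(\theta)$. This proves~\eqref{eq:Lambda}.

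The constant $R$ does not depend on $\theta$. Choosing $w$ large and $\delta$ small, and then using Lemma~\ref{lemma:geo}, we get for every $\varepsilon > 0$
\begin{equation} \label{eq:ends}
\lim_{\theta \to \infty}\limsup_n \P(\Lambda_n(\theta) > \varepsilon h) = 0.
\end{equation}
By symmetry, the same holds for the maximal length $\Lambda_n'(\theta)$ of a path whose last vertex is not reachable from $\cA$.

\subsubsection{Conclusion}

On any path of $G_n$, the vertices not reachable from $\cA$ form an initial segment, and those not leading to $\cB$ form a final segment. The rest of the path lies in $\Gamma_n(\theta)$. Moreover, a walk between two vertices of $\Gamma_n(\theta)$ stays in $\Gamma_n(\theta)$, so distances in $\Gamma_n(\theta)$ and in $G_n$ agree. For $\varphi = \diam$ and $\varphi = \lp$ we thus have
\[ 0 \le \varphi(G_n) - \varphi(\Gamma_n(\theta)) \le \Lambda_n(\theta) + \Lambda_n'(\theta) + 2. \]
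Including the inner points of edges changes $\varphi(\Gamma_n(\theta))$ by at most $2$. By Lemma~\ref{lemma:span} and continuity,
\[ h^{-1}(\diam,\lp)(\Gamma_n(\theta)) \Rightarrow (\diam,\lp)(\Gamma(\theta)). \]
Together with~\eqref{eq:ends}, this shows that the Prokhorov distance between the laws of $h^{-1}(\diam,\lp)(G_n)$ and $(\diam,\lp)(\Gamma(\theta))$ vanishes as $n \to \infty$ and then $\theta \to \infty$. Both families of laws are therefore Cauchy, and they converge to the same law on $\R_+^2$. By~\eqref{eq:law}, this law depends only on $(\lambda,\Phi)$. Its first coordinate is positive by Lemma~\ref{lemma:lower}. Both theorems are proved. \qed

\end{document}
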